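\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\Af}{\mathbb{A}_{\mathrm f}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\Nm}{\operatorname{Nm}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
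\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\title[Normal bases from non-holomorphic modular functions]{On normal bases from non-holomorphic modular functions and the class polynomials of Bruinier and Ono}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruinier and Ono expressed the partition number $p(n)$ through singular moduli of a non-holomorphic modular function, and Mertens and Rolen showed that the resulting class polynomial is irreducible. We prove that, for every $n$, its roots are linearly independent over $\Q(\sqrt{1-24n})$, and so form a normal basis of the ring class field. We also treat every almost holomorphic modular function of any level with cyclotomic coefficients. Outside an effectively bounded set of discriminants, we determine the field generated by each singular modulus and all linear relations among its conjugates.
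\end{abstract}

\maketitle

\section{Introduction}

Let $p(n)$ count the partitions of $n$. The Circle Method of Hardy, Ramanujan, and Rademacher represents $p(n)$ by an infinite series of transcendental terms. Bruinier and Ono \cite{BO} discovered a finite formula with algebraic terms,
\begin{equation}\label{BOformula}
(24n-1)p(n)=\sum_{Q\in\mathcal Q_\delta}P(\tau_Q),\qquad \delta:=1-24n.
\end{equation}
Here $P$ is the non-holomorphic modular function \eqref{P}, the set $\mathcal Q_\delta$ represents the $\Gamma_0(6)$-classes of positive definite integral forms $Q=[a,b,c]$ of discriminant $\delta$ with $6\mid a$ and $b\equiv1\pmod{12}$, and $\tau_Q$ is the root of $Q(z,1)$ in the upper half-plane $\bbH$. The primitive forms $\cP_\delta\subseteq\mathcal Q_\delta$ give the class polynomial
\[\widehat H_\delta(x):=\prod_{Q\in\cP_\delta}(x-P(\tau_Q))\in\Q[x].\]
Answering a question from \cite{BO}, Mertens and Rolen \cite{MR} proved that $\widehat H_\delta$ is irreducible and that its splitting field is the ring class field $\Omega_\delta$ of discriminant $\delta$. They also suggested that a similar result should hold, with finitely many exceptions, for general almost holomorphic modular functions.

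Braun, Buck, and Girsch \cite{BBG} then gave sufficient conditions for irreducibility for iterated Maass raisings of forms of negative weight. In level one, Spence bounded the index $[\Q(j(\tau)):\Q(f(\tau))]$ for general $f$ \cite{Sp1}, and showed that it equals $1$ for $f=E_2^*E_4E_6/\Delta$ \cite{Sp2}. These results concern the question of when two conjugate singular moduli are equal. Here we consider arbitrary linear relations.

\begin{theorem}\label{main}
For every $n\geq1$, the roots of $\widehat H_\delta(x)$ are linearly independent over $K=\Q(\sqrt\delta)$. They form a normal basis of $\Omega_\delta/K$.
\end{theorem}

This contains irreducibility. It also shows that the trace of a root to any intermediate field generates a normal basis of that field.

Normal bases from powers of Siegel functions were constructed by Jung, Koo, and Shin \cite{JKS}, using a criterion in which one conjugate dominates all others. For large $n$, however, $\widehat H_\delta$ has four largest roots of asymptotically equal size, and their main terms can cancel exactly. For other functions such cancellation does produce relations. Our next theorem says precisely when.

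An \emph{almost holomorphic modular function} of level $N$ will mean a $\Gamma(N)$-invariant polynomial in $1/(\pi\Im z)$ whose coefficients are holomorphic on $\bbH$ and which has at most poles at the cusps. We call it \emph{arithmetic} if its Fourier coefficients at $\infty$ lie in $\Q(\zeta_N)$. Let $\tau$ be a CM point of discriminant $D<-4$, with field $K$ and order $\cO$. If $f(\tau)$ lies in a finite abelian extension $L/K$, then the $K$-linear relations among its conjugates are determined by which of the sums
\[S_\chi(f,\tau):=\sum_{\sigma\in\Gal(L/K)}\chi(\sigma)f(\tau)^\sigma\]
vanish, as $\chi$ runs through the characters of $\Gal(L/K)$ (see Section \ref{secRes}).

\begin{theorem}\label{heegner}
Let $f$ be a non-constant almost holomorphic modular function for $\Gamma_0(N)$ with rational coefficients at $\infty$. There is an effective constant $D_0(f)$ such that the following holds for every primitive positive definite form $Q=[a,b,c]$ of discriminant $D$ with $N\mid a$, $\gcd(D,N)=1$, and $|D|>D_0(f)$.
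\begin{enumerate}
\item We have $K(f(\tau_Q))=\Omega_D$.
\item For $p\mid N$ put $\fp:=(p,a\tau_Q)$. A character $\chi$ of the class group of $\cO$ satisfies $S_\chi(f,\tau_Q)=0$ if and only if
\[f(z)=C+\sum_{p\mid N}\big(\chi(\fp)g_p(pz)-g_p(z)\big),\]
where $g_p$ is an almost holomorphic modular function for $\Gamma_0(N/p)$ and $C\in\C$, with $C=0$ if $\chi=1$.
\end{enumerate}
In particular, if $f$ is not a sum of oldforms, then the conjugates of $f(\tau_Q)$ form a normal basis of $\Omega_D/K$.
\end{theorem}

We deduce this from a result for all levels and all CM points. Let $G:=\GL_2(\Af)$. An arithmetic $f$ is naturally an element of the $G$-module $\cA$ of almost holomorphic modular functions on $\bbH\times G$, and $\tau$ embeds the group $T$ of finite id\`eles of $K$ into $G$ (see Section \ref{secRec}). The image lies in the subgroup $G_K:=\{g:\det g\in\Q_{>0}\Nm T\}$ of index two. Put $T_N:=\{t\in\widehat\cO^\times:t\equiv1\bmod N\}$ and take for $L$ the class field with Galois group $T/K^\times T_N$.

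\begin{theorem}\label{general}
Let $f$ be a non-constant arithmetic almost holomorphic modular function of level $N$. There is an effective constant $D_0(f)$ such that the following holds at every CM point $\tau$ with $|D|>D_0(f)$.
\begin{enumerate}
\item The group of id\`eles whose Artin symbols fix $f(\tau)$ is $K^\times\{t\in T:tf=f\}$.
\item A character $\chi$ of $T/K^\times T_N$ satisfies $S_\chi(f,\tau)=0$ if and only if there is a finite identity
\begin{equation}\label{identity}
f=C+\sum_i\big(\chi(t_i)\,t_if_i-f_i\big)\qquad\text{on }\bbH\times G_K,
\end{equation}
where $t_i\in\prod_{p\mid N}K_p^\times$, $f_i\in\cA$, and $C\in\cA$ is independent of $z$ with $S_\chi(C,\tau)=0$. If $K$ is ramified at a prime not dividing $N$, then $G_K$ may be replaced by $G$.
\end{enumerate}
\end{theorem}

\begin{remark*}
Thus every linear relation comes from an identity between functions, although the number of conjugates involved is unbounded. No condition is imposed on the conductor of $\cO$ or on the splitting of the primes dividing $N$. Finitely many exceptions must be allowed, as one sees by taking for $f$ a Hilbert class polynomial in $j$. We do not treat functions with poles in $\bbH$.
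\end{remark*}

Section \ref{prelim} collects what we need about reciprocity, character sums, and principal parts. Theorem \ref{main} is proved in Section \ref{secP}, and Theorems \ref{heegner} and \ref{general} in Section \ref{secGen}.

\section{Preliminaries}\label{prelim}

\subsection{Masser's formula and Shimura reciprocity}\label{secRec}
Write $v:=\Im z$, $e(z):=e^{2\pi iz}$, $q:=e(z)$, and $R_k:=\frac1{2\pi i}\frac{\partial}{\partial z}-\frac k{4\pi v}$. The function of Bruinier and Ono is
\begin{equation}\label{P}
P:=-R_{-2}F,\qquad F(z):=\frac{E_2(z)-2E_2(2z)-3E_2(3z)+6E_2(6z)}{2\eta(z)^2\eta(2z)^2\eta(3z)^2\eta(6z)^2}.
\end{equation}
It is $\Gamma_0(6)$-invariant, changes sign under the Atkin--Lehner involutions $W_2$ and $W_3$, and satisfies $v^2\nabla^2P=2P$ (see \cite{BO,MR}).

Let $U:=\GL_2(\widehat\Z)$, with the usual subgroups $U(N)$ and $U_0(N)$, and put $\ba(y):=\diag(y,1)$ and $\bn(x):=\mat1x01$. For $u\in\widehat\Z^\times$, let $\sigma_u$ raise roots of unity to the power $u$. A CM point $\tau$ gives an embedding $\iota:K\to M_2(\Q)$ by $\iota(\lambda)\binom\tau1=\lambda\binom\tau1$. We usually omit $\iota$.

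Let $\cF$ be the field of meromorphic modular functions of all levels with cyclotomic coefficients. By \cite[Theorems 6.23 and 6.31]{Sh}, $G$ acts on $\cF$ from the right. Here $\GL_2^+(\Q)$ acts by composition, $\diag(1,u)$ acts by $\sigma_u$ on Fourier coefficients, $U(N)$ fixes the arithmetic functions of level $N$, and
\begin{equation}\label{rec}
f(\tau)^{[t,K]}=f^{t^{-1}}(\tau)\qquad(t\in T)
\end{equation}
whenever $f$ is finite at $\tau$. The following extension goes back to Masser \cite[Appendix I]{Masser} and Shimura \cite{Sh2}.

\begin{lemma}
The action extends, with the same description, to arithmetic almost holomorphic modular functions, and \eqref{rec} holds for them if $D<-4$.
\end{lemma}
\begin{proof}
For non-constant $A\in\cF$, put $Y_A:=R_2R_0A/(R_0A)^2$. With $B_A:=dB/dA\in\cF$, the chain rule gives
\begin{equation}\label{chain}
Y_B=Y_A/B_A+B_{AA}/B_A^2.
\end{equation}
Extend each $g\in G$ to the polynomial ring $\cF[Y_j]$ by $Y_j^g:=Y_{j^g}$. Automorphisms of $\cF$ respect the formation of $dB/dA$, so \eqref{chain} gives $Y_A^g=Y_{A^g}$ for all $A$. Hence we have an action, and it has the stated description. By induction on the degree in $1/v$, every arithmetic $f$ lies in $\cF[Y_j]$, with coefficients finite where $j\neq0,1728$. Writing $f$ instead as a polynomial in $E_2^*=E_2-3/(\pi v)$ over weakly holomorphic forms shows that $f^g$ again has no poles in $\bbH$.

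It remains to prove \eqref{rec} for $Y_j$. Take $\lambda\in K\setminus\Q$, suppose that $A$ is a local coordinate at $\tau$, and put $B:=A\circ\iota(\lambda)$. Then $Y_B(\tau)=Y_A(\tau)$ and $B_A(\tau)=\bar\lambda/\lambda\neq1$. So \eqref{chain} gives Masser's formula in the form
\[Y_A(\tau)=\frac{B_{AA}}{B_A(B_A-1)}(\tau).\]
Use this for $A=j$ and for $A=j^{t^{-1}}$. Since $t$ commutes with $\lambda$, the claim follows by applying \eqref{rec} to the right-hand side.
\end{proof}

Let $\cA$ be the space of functions $f:\bbH\times G\to\C$ which are left invariant under $\GL_2^+(\Q)$, right invariant under an open subgroup, and almost holomorphic modular functions of $z$. The group $G$ acts by right translation. An arithmetic $f$ defines an element of $\cA$ by $f(z,g):=f^{g^{-1}}(z)$, and then $f(\tau,g)^{[t,K]}=f(\tau,tg)$. For a suitable Haar measure we therefore have
\[S_\chi(f,\tau)=\int_{T/K^\times}f(\tau,t)\chi(t)\,dt,\]
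and this defines $S_\chi$ on all of $\cA$.

\subsection{Character sums and Heegner points}\label{secRes}
By Fourier inversion on $\Gal(L/K)$, a relation $\sum c_\sigma f(\tau)^\sigma=0$ with $c_\sigma\in K$ holds if and only if $S_\chi(f,\tau)\sum c_\sigma\bar\chi(\sigma)=0$ for all $\chi$. By the formula for the group determinant, the conjugates of $f(\tau)$ form a basis of $L/K$ if and only if no $S_\chi(f,\tau)$ vanishes. Call the characters $\sigma\circ\chi$ with $\sigma\in\Gal(\overline\Q/K)$ the \emph{$K$-conjugates} of $\chi$. Since $\sigma$ maps $S_\chi$ to a root of unity times $S_{\sigma\circ\chi}$,
\begin{equation}\label{conj}
S_\chi(f,\tau)=0\quad\Longrightarrow\quad S_{\chi'}(f,\tau)=0\ \text{ for all $K$-conjugates $\chi'$ of $\chi$.}
\end{equation}

We recall some facts from \cite{Gross}. Let $\gcd(D,N)=1$, and consider primitive forms $Q=[a,b,c]$ of discriminant $D$ with $N\mid a$. Put $\fa_Q:=\Z a+\Z a\tau_Q$. For fixed $b\bmod2N$, the map $Q\mapsto[\fa_Q]$ identifies their $\Gamma_0(N)$-classes with the class group. The corresponding points of $X_0(N)$ are defined over $\Omega_D$, and the Artin symbol of $\mathfrak b$ acts by $[\fa_Q]\mapsto[\fa_Q\mathfrak b^{-1}]$. By Section \ref{secRec}, the same rule governs the values of almost holomorphic modular functions for $\Gamma_0(N)$ with rational coefficients. If $p\,\|\,N$, then $W_p$ replaces the prime $\mathfrak q=(p,a\tau_Q)$ by $\bar{\mathfrak q}$, leaves the corresponding primes above $N/p$ unchanged, and replaces $[\fa_Q]$ by $[\fa_Q\mathfrak q^{-1}]$.

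\subsection{Principal parts}
Let $\psi$ be the character $x\mapsto e(x)$ of $\Af/\widehat\Z=\Q/\Z$. Let $\cW$ be the space of locally constant functions $\phi$ on $G$, compactly supported modulo $\Q^\times\bn(\Af)$, with $\phi(\lambda\bn(x)g)=\psi(x)\phi(g)$ for $\lambda\in\Q^\times$ and $x\in\Af$. For $f\in\cA$, let $\phi_\nu(g)$ be the coefficient of $(\pi v)^{-\nu}q^{-1}$ in $f(z,g)$. Invariance under rational triangular matrices shows that $\phi_\nu\in\cW$ and that the terms of $f(z,g)$ with negative exponent are
\begin{equation}\label{polar}
\sum_{r\in\Q_{>0}}\sum_\nu\phi_\nu(\ba(r)g)(\pi rv)^{-\nu}e(-rz).
\end{equation}
Put $\pp(f):=\sum\phi_\nu X^\nu\in\cW[X]$. If $f$ is arithmetic, then
\begin{equation}\label{galphi}
\sigma_u(\phi_\nu(g))=\phi_\nu(\diag(1,u^{-1})g).
\end{equation}

\begin{lemma}\label{exact}
The kernel of the $G$-map $\pp:\cA\to\cW[X]$ is the space $\cC$ of functions independent of $z$. Its cokernel is a direct sum of irreducible representations $\bigotimes_p\pi_p$ with every $\pi_p$ infinite-dimensional.
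\end{lemma}
\begin{proof}
Let $M^!_k$ and $S_k$ denote the spaces of weakly holomorphic forms and cusp forms of weight $k$ on $\bbH\times G$, defined with the slash operator for which rational scalars act trivially. Put $R^\nu:=R_{-2}\circ\dots\circ R_{-2\nu}$. If $f\in\cA$ has degree $\nu$ in $1/v$, then its leading coefficient lies in $M^!_{-2\nu}$. The leading coefficient of $R^\nu\Phi$ is a non-zero multiple of $\Phi$. Hence $\cA=\bigoplus_\nu R^\nu M^!_{-2\nu}$. Moreover, $\pp(R^\nu\Phi)$ is a fixed polynomial of exact degree $\nu$ times the $q^{-1}$-coefficient of $\Phi$. So $\pp$ is the direct sum of the principal part maps $M^!_{-2\nu}\to\cW$, which gives the kernel.

For $N\geq3$, \eqref{polar} identifies $\cW^{U(N)}$ with the space of all principal parts at the cusps of the modular curve of level $U(N)$. By Serre duality (compare \cite[Theorem 3.1]{Bor}), $\phi$ comes from $M^!_{-2\nu}$ if and only if its residue pairing with every form in $S_{2\nu+2}$ vanishes. If the cusp form has $q$-coefficient $W(g)$, this pairing is a constant times
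\[\sum_{r>0}r\int_U(\phi W)(\ba(r)k)\,dk=\int_{\Q^\times\bn(\Af)\backslash G}\phi(g)W(g)\,dg,\]
which is $G$-invariant. Thus the cokernel in weight $-2\nu$ embeds in the smooth dual of $S_{2\nu+2}$. The latter is a direct sum of representations of the stated kind \cite{JL}.
\end{proof}

\section{Linear independence of the roots of $\widehat H_\delta(x)$}\label{secP}

As in \cite{DM,MR}, we approximate $P$ by its polar term. The maximum principle gives a small enough error to treat every $n$. Let $\Gamma^*$ be the group generated by $\Gamma_0(6)$, $W_2$, and $W_3$, and put
\[M(w):=(1-1/w)e^w,\qquad w_0:=2\pi/\sqrt6.\]

\begin{lemma}\label{bound}
Let $w\geq w_0$.
\begin{enumerate}
\item If $2\pi v=w$, then $|P(z)-(1-1/w)q^{-1}|<10$.
\item If $2\pi\Im\gamma z\leq w$ for all $\gamma\in\Gamma^*$, then $|P(z)|\leq M(w)+10$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $F=q^{-1}-\sum_{m\geq0}a_mq^m$. For every $z$, with $w=2\pi v$, we have
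\begin{equation}\label{expansion}
P(z)=\Big(1-\frac1w\Big)q^{-1}+\sum_{m\geq0}a_m\Big(m+\frac1w\Big)q^m.
\end{equation}
Half the numerator of $F$ equals $1-12\sum_{m\geq1}\sum_{\ell\mid m,\,(\ell,6)=1}\ell q^m$, which is at most $7.3$ in absolute value on $|q|=1/3$. Also $\prod_{\ell\mid6}\prod_{m\geq1}(1-3^{-\ell m})^2>0.22$. So $|F|<100$ on this circle. Direct expansion and Cauchy's estimate give
\begin{equation}\label{coeffs}
(a_0,\dots,a_6)=(10,29,104,273,760,1685,4008),\qquad|a_m|\leq100\cdot3^m.
\end{equation}
For $w\geq w_0$ we have $|q|<1/13$ and $1/w<0.39$. The terms of the sum in \eqref{expansion} with $m\leq6$ then contribute less than $9.1$, and the others less than $0.04$. This proves (1).

The set of points in (2) is compact modulo $\Gamma^*$, because $\Gamma^*$ has one cusp. Each of its boundary points is equivalent to a point with $2\pi v=w$. The function $|P|^2$ is $\Gamma^*$-invariant, and it is subharmonic since $\nabla^2|P|^2=2|\nabla P|^2+4v^{-2}|P|^2$. So (2) follows from (1).
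\end{proof}

Let $h$ be the class number of discriminant $\delta$, let $d$ be the discriminant of $K$, and put $x:=\pi\sqrt{|\delta|}/6$. Note that $d\equiv1\pmod{24}$. By Section \ref{secRes}, we must show that
\[S(\chi):=\sum_{Q\in\cP_\delta}\chi(\fa_Q)P(\tau_Q)\neq0\]
for every class group character $\chi$. By \eqref{conj}, we may replace $\chi$ by a $K$-conjugate.

For $p=2,3$ put $\fp_p:=(p,\frac{-1+\sqrt\delta}2)$ and $z_p:=\chi(\fp_p)$. For any primitive $Q=[6k,b,c]$ of discriminant $\delta$, let $\mathfrak c_Q$ be $\fa_Q$ divided by those of $\bar\fp_2,\bar\fp_3$ which divide it. By Section \ref{secRes}, the class of $\mathfrak c_Q$ and the number $(\frac{12}b)P(\tau_Q)$ depend only on the $\Gamma^*$-orbit of $Q$, and each orbit meets $\cP_\delta$ once. Hence
\begin{equation}\label{orbits}
S(\chi)=\sum_{Q\bmod\Gamma^*}\Big(\frac{12}b\Big)\chi(\mathfrak c_Q)P(\tau_Q).
\end{equation}
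We have $2\pi\Im\tau_Q=x/k$. If $\gamma\in\Gamma^*$ is not a translation, then $\Im z\cdot\Im\gamma z\leq1/6$. So forms with $x/k>w_0$ are equivalent only under translations. For such $k$, their polar terms contribute $A_kM(x/k)$ to \eqref{orbits}, where
\[A_k:=\sum_{Q=[6k,b,c],\ b\bmod12k}\Big(\frac{12}b\Big)\chi(\mathfrak c_Q)\,e\Big(\frac b{12k}\Big).\]

\begin{lemma}\label{Ak}
Each of $A_1,A_2,A_3$ has four terms. After replacing $\chi$ by a $K$-conjugate, the following holds.
\begin{enumerate}
\item If $z_2\neq-1$, then $|A_1|\geq1/4$, and $|A_1|\geq1$ if $n\leq23$.
\item If $z_2=-1$, then $A_1=A_3=0$ and $|A_2|\geq\sqrt2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k=2^r3^s$, the congruence $b^2\equiv\delta\pmod{24k}$ has four solutions modulo $12k$. They arise from one solution $b_0\equiv1\pmod{12}$ by changing signs modulo $2^{r+2}$ and $3^{s+1}$. Write $e(b_0/12k)=\alpha\beta$ with roots of unity of orders $2^{r+2}$ and $3^{s+1}$. Then
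\[A_k=(z_2^{r+1}\alpha-z_2^{-r}\alpha^{-1})(z_3^{s+1}\beta-z_3^{-s}\beta^{-1}).\]
Thus $A_3$ is a multiple of $1+z_2$, and with $\zeta_3=e(1/3)$ we get
\[|A_1|=|1+z_2||1-\zeta_3^2z_3|,\qquad|A_2|=|1\pm iz_2^3||1-\zeta_3z_3|.\]

(1) As $\zeta_3\notin K$, we may assume $z_3\neq\zeta_3$. Then $\xi:=(1+z_2)(1-\zeta_3^2z_3)$ is a non-zero integer of $\Q(\zeta_{3h})$, and its conjugates have absolute value at most $4$. Let $H\subseteq\Gal(\Q(\zeta_{3h})/\Q)$ be generated by complex conjugation and the image of $\Gal(\overline\Q/K(\zeta_3))$. For $\sigma\in H$, the number $|\sigma\xi|$ is the value of $|A_1|$ at a $K$-conjugate of $\chi$. The fixed field of $H$ is $\Q(\zeta_{3h})\cap\Q(\sqrt{-3d})$, so $H$ has index at most $2$, and index $1$ unless $d\mid h$. For $n\leq23$ we have $d=\delta$ and $h<|d|$. The claim now follows from $|\Nm\xi|\geq1$.

(2) We need $|1-\zeta_3z_3|\geq1$ for some $K$-conjugate. Otherwise all $K$-conjugates of $z_3$ have argument in $(-\pi,-\pi/3)$. If $z_3$ has order $m$, one of these conjugates is $e(\pm1/m)$, which forces $3\leq m\leq5$. But then $K\not\subseteq\Q(z_3)$, so $\bar z_3$ is a $K$-conjugate of $z_3$, a contradiction.
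\end{proof}

\begin{lemma}\label{congruence}
Suppose that $n\leq23$ and that the order of $\chi$ is a power of a prime $\ell\nmid\delta\,p(n)$. Then $S(\chi)\neq0$.
\end{lemma}
\begin{proof}
Larson and Rolen \cite{LR} proved that the numbers $\delta P(\tau_Q)$ are algebraic integers. Since $\delta$ is squarefree, \eqref{BOformula} gives $|\delta|S(\chi)\equiv|\delta|S(1)=\delta^2p(n)$ modulo any prime above $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $n=1,2,3,4$ we have $h=3,5,7,8$ and $p(n)=1,2,3,5$, so Lemma \ref{congruence} applies to all characters. Let $n\geq5$, suppose that $S(\chi)=0$, and choose the conjugate as in Lemma \ref{Ak}.

Suppose that $z_2\neq-1$. Apply Lemma \ref{bound}(1) to the four orbits with $k=1$, and Lemma \ref{bound}(2) with $w=x/2\geq w_0$ to the others. This gives
\begin{equation}\label{first}
h\geq|A_1|\Lambda_1,\qquad\Lambda_1:=\frac{M(x)}{M(x/2)+10}.
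\end{equation}
If $z_2=-1$, then $h$ is even. If also $n\geq17$, then $x/4\geq w_0$. Separating the twelve orbits with $k\leq3$ gives $\sqrt2M(x/2)\leq(h-12)M(x/4)+10h$, that is,
\begin{equation}\label{second}
h\geq\Lambda_2:=\frac{\sqrt2M(x/2)+12M(x/4)}{M(x/4)+10}.
\end{equation}
Since $M'(w)/M(w)=1+\frac1{w(w-1)}$, both $\Lambda_1$ and $\Lambda_2$ increase with $n$ in these ranges. Table \ref{table} lists standard class numbers together with lower bounds for $\Lambda_i$ at the start of each interval. It excludes \eqref{first} and \eqref{second} for $n\leq49$.

\begin{table}[ht]
\begin{tabular}[t]{c|c|c}
$n$ & largest $h$ & $\Lambda_1>$\\\hline
5--7 & 11 & 11.7\\
8--23 & 26 & 32\\
24--49 & 41 & 560
\end{tabular}\qquad
\begin{tabular}[t]{c|c|c}
$n$ & largest even $h$ & $\Lambda_2>$\\\hline
17--18 & 16 & 17.6\\
19--21 & 20 & 21.2\\
22--27 & 26 & 27.3\\
28--49 & 36 & 42
\end{tabular}
\medskip
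\caption{Class numbers and the bounds \eqref{first}, \eqref{second}}\label{table}
\end{table}

For $n\geq50$ we have $x>18$. If $w\geq4.5$, then $e^w\geq20w$, and hence $M(2w)\geq e^w(M(w)+10)$. So either inequality implies $h\geq\sqrt2e^{x/4}$. On the other hand, the class number formula and partial summation give
\[h\leq\frac{\sqrt{|\delta|}}\pi(2+\log|\delta|)=\frac{12x}{\pi^2}\Big(1+\log\frac{6x}\pi\Big).\]
At $x=18$ this upper bound is below $100$, whereas $\sqrt2e^{x/4}>127$. Its logarithmic derivative is less than $1/4$ for $x\geq18$, so we have a contradiction.

There remains the case $z_2=-1$ with $5\leq n\leq16$. As $h$ is even, we have $n=5,6,9,12,14$, with $h=10,10,14,14,18$. The order $m$ of $[\fp_2]$ is an even divisor of $h$. Elements of $\cO\setminus\Z$ have norm at least $6n$, so $2^m\geq6n$. In each case this forces $m=h$, and so $\chi$ is the unique quadratic character. The numbers $p(5)=7$, $p(6)=11$, $p(12)=77$, and $p(14)=135$ are odd, so Lemma \ref{congruence} leaves only $n=9$.

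Here $\delta=-215$ and $\chi(\fa)=(\frac{\Nm\fa}5)$. Thus $z_2=z_3=-1$, and the coefficient of $P(\tau_Q)$ in \eqref{orbits} is $(\frac k5)$ for $5\nmid k$. Choose in each orbit a form with $k$ minimal and $|b|\leq6k$. Applying $W_6=\mat0{-1}60$ and $W_3^{\pm1}$, where $W_3=\mat3163$, shows that $k\leq c$ and $|b|\leq2k+2c$, and that we may take $b>0$ if $k=c$. These conditions imply $8k^2\leq215$. They leave exactly $h=14$ pairs $(k,b)$, which therefore represent the orbits:
\[(1,\pm1),\ (1,\pm5),\ (2,\pm5),\ (2,\pm11),\ (3,1),\ (3,\pm17),\ (4,13),\ (4,\pm19).\]
Truncate \eqref{expansion} after $m=6$. To one decimal place, $k=1,2,3,4$ then contribute
\[5.2,\qquad39.3,\qquad-5.0,\qquad-1.2\]
to the real part of $S(\chi)$. By \eqref{coeffs}, the truncation error is below $4.8$ at each of the three points with $k=4$, and below $0.04$ at each other point. Hence $\operatorname{Re}S(\chi)>23$, which completes the proof.
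\end{proof}

\section{Linear relations for general modular functions}\label{secGen}

We first normalize the CM point. Let $\tau=(\epsilon+\sqrt D)/2$ with $\epsilon\in\{0,1\}$, so that $\cO=\Z\tau+\Z$. If $\tau'$ also has discriminant $D$, write $\binom{\tau'}1=\alpha\binom\tau1$ with $\alpha\in\GL_2^+(\Q)$. Proper $\cO$-ideals are locally principal, so $\alpha=kt_0$ with $k\in U\cap G_K$ and $t_0\in T$. The embedding attached to $\tau'$ is $\iota'=k\iota k^{-1}$, and
\[f(\tau',\iota'(t))=(k^{-1}f)(\tau,\iota(t/t_0)).\]
There are only finitely many functions $k^{-1}f$, and all are arithmetic of level $N$. So it suffices to prove Theorem \ref{general} for this $\tau$. Put $v_\tau:=\sqrt{|D|}/2$. All implied constants below are effective and depend only on $f$, and on $r_0$ or $r'$ where these occur.

A fractional $\cO$-ideal which meets $\Q$ in $\Z$ has the form $\Z\frac{\tau-b}a+\Z$ with integers $0\leq b<a$. Applying this to a rational multiple of $t^{-1}\cO$, we can write every $t\in T$ as
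\begin{equation}\label{iwasawa}
t=\lambda\begin{pmatrix}a&b\\0&1\end{pmatrix}k,\qquad\lambda\in\Q_{>0},\quad k\in U.
\end{equation}
The pair $(a,b)$ determines $t$ modulo $\Q^\times\widehat\cO^\times$.

The role of the sums $A_k$ is now played by
\[J(y,\phi,\chi):=\int_{T/\Q^\times}\phi(\ba(y)t)\chi(t)\,dt\qquad(y\in\Af^\times,\ \phi\in\cW),\]
where the image of $T_N$ has volume one. Orbital integrals of this type occur in Jacquet's relative trace formula \cite{Jac}.

\begin{proposition}\label{dominant}
Let $f$ be as in Theorem \ref{general} and let $r_0>0$. If $|D|$ is sufficiently large in terms of $f$ and $r_0$, and $S_\chi(f,\tau)=0$, then $J(y,\phi_\nu,\chi)=0$ for all $\nu$ and all $y$ with $|y|\leq1/r_0$ and $\ba(y)\in G_K$.
\end{proposition}
\begin{proof}
Choose $m_0\geq1$ so that, for $k\in U$, the value $\phi_\nu(\ba(r)k)$ vanishes unless $r\in\frac1N\Z$ and $r\leq m_0$. For $t$ as in \eqref{iwasawa} we have
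\[\phi_\nu(\ba(r)t)=e(rb)\phi_\nu(\ba(ra)k).\]
So $J(r,\phi_\nu,\chi)$ vanishes unless $r$ lies in the set $\mathcal R:=\{m/(Na):a\geq1,\ 1\leq m\leq m_0N\}$, which is bounded and accumulates only at $0$. For $r\geq r_0$, it is a sum of boundedly many values of $\chi$, with coefficients in a fixed finite subset of a cyclotomic field $E$.

For $V>2m_0$, put
\[f^\sharp(z,g):=\sum_{\substack{\gamma\in\Q^\times\bn(\Q)\backslash\GL_2^+(\Q)\\ \Im\gamma z\geq V}}\ \sum_\nu\phi_\nu(\gamma g)(\pi\Im\gamma z)^{-\nu}e(-\gamma z).\]
We claim that $f-f^\sharp\ll e^{2\pi V}$. By invariance, we may take $g\in U$ and $z$ in the standard fundamental domain. Write $\gamma=\ba(r)\gamma_0$ with $\gamma_0\in\SL_2(\Z)$. A non-zero term has $r\leq m_0$, so $\Im\gamma_0z>2$ and $\gamma_0$ is a translation. Thus $f^\sharp$ consists of the terms of \eqref{polar} with $rv\geq V$, and the claim follows.

The cosets in this sum are represented by $\ba(r)\lambda$ with $r\in\Q_{>0}$ and $\lambda\in K^\times/\Q^\times$. Also $\#(T/K^\times T_N)\ll|D|$. Taking $V=r'v_\tau$ for a fixed $r'>0$, we obtain
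\begin{equation}\label{unfold}
S_\chi(f,\tau)=\sum_{r\geq r'}\sum_\nu J(r,\phi_\nu,\chi)(\pi rv_\tau)^{-\nu}e(-r\tau)+O\big(|D|e^{2\pi r'v_\tau}\big).
\end{equation}

Suppose that $\xi:=J(r,\phi_\nu,\chi')\neq0$ for some $r\geq r_0$, some $\nu$, and some $K$-conjugate $\chi'$ of $\chi$. Choose these with $r$ maximal and then $\nu$ minimal, and take $r'<r$ with $[r',r)\cap\mathcal R=\emptyset$. By \eqref{conj} and \eqref{unfold}, we have $J(r,\phi_\nu,\chi'')\ll|D|^{-1/2}$ for every $K$-conjugate $\chi''$. These numbers include all conjugates of $\xi$ over $EK$, which form a proportion at least $1/(2[E:\Q])$ of its conjugates over $\Q$. The other conjugates are bounded, and $\xi$ has bounded denominator. Taking the norm gives a contradiction for large $|D|$.

Finally, write $y=ru$ with $r\geq r_0$ rational and $u\in\widehat\Z^\times$. The condition $\ba(y)\in G_K$ says that $\sigma_u$ fixes $K$. By \eqref{galphi},
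\[0=\sigma_u\big(J(r,\phi_\nu,\sigma_u^{-1}\circ\chi)\big)=\chi(u)J(ru,\phi_\nu,\chi).\qedhere\]
\end{proof}

We next show that a bounded range of $y$ is enough, uniformly in $D$ and $\chi$. This is a local problem. Put $G_p:=\GL_2(\Q_p)$ and $\omega:=\chi^{-1}|_{\Af^\times}$. The part of $\cW$ with central character $\omega$ is the restricted tensor product of the spaces $\cW_p$ compactly induced to $G_p$ from the character $\lambda\bn(x)\mapsto\omega(\lambda)\psi(x)$. On pure tensors, $J$ is a positive constant times the product of the integrals
\[J_p(y,\phi):=\int_{K_p^\times/\Q_p^\times}\phi(\ba(y)t)\chi(t)\,dt.\]
For a $G_p$-module $\cV$, let $\cV(\chi_p)$ be the span of the vectors $\chi(t)t\phi-\phi$ with $t\in K_p^\times$ and $\phi\in\cV$.

\begin{lemma}\label{local}
For each prime $p$ and $\ell\geq1$ there is an effective $B=B(p,\ell)$, independent of $D$ and $\chi$, with the following property. Put $\rho:=p^\ell$. Suppose that $\chi$ is trivial on $1+p^\ell\cO_p$. Suppose that $\phi\in\cW_p$ is right invariant under $1+p^\ell M_2(\Z_p)$, and that $\phi(\ba(m)k)=0$ for $k\in\GL_2(\Z_p)$ unless $\rho^{-1}\leq|m|\leq\rho$. If $J_p(y,\phi)=0$ for $|y|\leq B$, then $\phi\in\cW_p(\chi_p)$.
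\end{lemma}
\begin{proof}
Conjugating by $\mat{1/2}{\epsilon/2}01$ rescales $y$ by $2$ and multiplies $J_p$ by a non-zero factor. So, after increasing $\ell$ by one, we may assume that $s+s'\sqrt D$ is embedded as $\mat s{s'D}{s'}s$. Put
\[\bw(m,s):=\begin{pmatrix}0&-m\\1&s\end{pmatrix},\qquad\varphi(m,s):=|m|^{-1}\phi(\bw(m,s))\quad(s\in\Z_p),\]
and $\varphi(0,s):=0$. Then $\varphi$ is supported on $\rho^{-1}\leq|m|\leq\rho$. It is unchanged when $m$ is multiplied by an element of $1+p^\ell\Z_p$, or when $s$ is changed modulo $p^\ell$. We have $\ba(y)(s+\sqrt D)=\bn(ys)\bw(y(s^2-D),s)$, and $ds/|s^2-D|$ is a Haar measure on $K_p^\times/\Q_p^\times$. For $|y|>\rho$ only $s\in\Z_p$ contributes, so
\begin{equation}\label{J}
J_p(y,\phi)=|y|\int_{\Z_p}\psi(ys)\,\varphi(y(s^2-D),s)\,\chi(s+\sqrt D)\,ds.
\end{equation}

\emph{Step 1. If $|D|\leq\rho^{-10}$ and $B\geq\rho^{11}$, then $J_p(y,\phi)=0$ for all $y$.} For $|x|,|x'|\leq\rho^3$, the quotient of $(1+x\sqrt D)(1+x'\sqrt D)$ by $1+(x+x')\sqrt D$ lies in $1+p^\ell\cO_p$. Hence there is $\xi\in\Q_p$ with
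\[\chi(1+x\sqrt D)=\psi(\xi x)\qquad(|x|\leq\rho^3).\]

We claim that $\varphi(\xi,0)=0$, and may assume $\rho^{-1}\leq|\xi|\leq\rho$. Choose $s_0$ with $|s_0|=\rho^{-3}$ and put $y_0:=\xi/s_0^2$, so that $\rho^5\leq|y_0|\leq\rho^7$. Averaging $\psi((y_0-y)s_0)J_p(y,\phi)=0$ over $y\in y_0(1+p^\ell\Z_p)$ gives
\[\int_{|s-s_0|\leq\rho/|y_0|}\psi(y_0s)\,\varphi(y_0(s^2-D),s)\,\chi(s+\sqrt D)\,ds=0.\]
On this disc $s/s_0\in1+p^\ell\Z_p$, so the integrand equals $\varphi(\xi,0)\chi(s_0)\psi(y_0s+\xi/s)$. Now
\[y_0s+\xi/s=2y_0s_0+y_0(s-s_0)^2/s,\]
and the last term lies in $\Z_p$. The integrand is therefore constant, which proves the claim.

Let $|y|>\rho^{11}$. Where the integrand of \eqref{J} is non-zero, we have $|s|\leq\rho^{-5}$. The elements $t_x:=1+x\sqrt D$ with $|x|\leq\rho^2$ form a compact open subgroup of $K_p^\times/\Q_p^\times$ with Haar measure $dx$, and
\[\bw(m,s)t_x=(1+sx)\,\bn\Big(\frac{-mx}{1+sx}\Big)\,\bw\Big(\frac{m(1-x^2D)}{(1+sx)^2},\frac{s+xD}{1+sx}\Big).\]
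With $m=y(s^2-D)$ we have $|msx^2|\leq1$, and so
\[\phi(\bw(m,s)t_x)\chi(t_x)=\psi((\xi-m)x)\,\phi(\bw(m,s)).\]
A coset of this subgroup thus contributes zero to $J_p(y,\phi)$ unless $|m-\xi|\leq\rho^{-2}$. In that case $\varphi(m,s)=\varphi(\xi,0)=0$. This completes Step 1.

\emph{Step 2. For suitable $B$, all orbital integrals of $\phi$ vanish.} If $D$ is not a square, then $|s^2-D|\geq|4D|$ by Hensel's lemma, so \eqref{J} vanishes for $|y|>\rho/|4D|$. Together with Step 1, this settles the non-split case.

Let $D=\mu^2$, and write $\chi(s+s'\sqrt D)=\chi_+(s+s'\mu)\chi_-(s-s'\mu)$. The conductors of $\chi_\pm$ are bounded in terms of $p$, $\ell$, and $|D|$. For $|y|$ beyond an effective bound depending on the same data, only two small discs about $\pm\mu$ contribute to \eqref{J}. Substituting $s=\pm\mu+x/y$ gives
\begin{gather*}
J_p(y,\phi)=\sum_\pm\psi(\pm\mu y)\,\chi_\mp(y)^{-1}\chi_\pm(\pm2\mu)\,L_\pm,\\
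L_\pm:=\int_{\Q_p}\psi(x)\varphi(\pm2\mu x,\pm\mu)\chi_\mp(x)\,dx.
\end{gather*}
For large $|y|$, replacing $y$ by $y+1/(2p\mu)$ preserves $\chi_\pm(y)$ but changes $\psi(2\mu y)$. Vanishing at these two points therefore forces $L_+=L_-=0$. If $|D|>\rho^{-10}$, choose $B$ to cover the effective bound and such a pair of points. If $|D|\leq\rho^{-10}$, use Step 1. In both cases $L_\pm=0$ and $J_p(\cdot,\phi)=0$ identically.

If $t=s+s'\sqrt D$ has $s+s'\mu=1$ and $s-s'\mu=x$, then $\bw(2\mu,\mu)t=\bn(x-1)\bw(2\mu x,\mu)$. The same holds with $-\mu$ in place of $\mu$. Hence $L_\pm=0$ means that
\[\int_{K_p^\times/\Q_p^\times}\phi(\bw(\pm2\mu,\pm\mu)t)\chi(t)\,dt=0.\]

\emph{Step 3.} Looking at bottom rows, we see that $G_p$ is the disjoint union of the open set $\bn(\Q_p)\ba(\Q_p^\times)K_p^\times$ and, in the split case, the two closed sets $\bn(\Q_p)\bw(\pm2\mu,\pm\mu)K_p^\times$. Each of these products is direct. By uniqueness of Haar measure, a locally constant function on $K_p^\times$ with central character $\omega$, compact support modulo $\Q_p^\times$, and integral zero against $\chi$ is a sum of functions $\chi(t)t\phi'-\phi'$.

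Apply this on the two closed sets and extend the resulting functions $\phi'$ to elements of $\cW_p$. After subtracting an element of $\cW_p(\chi_p)$, which does not change $J_p$, we may assume that $\phi$ is supported on the open set. Then $\phi(\ba(y)t)$ is a finite sum of products $\mathbf 1_{Y_i}(y)\phi_i(t)$ with disjoint compact open sets $Y_i$. Each $\phi_i$ has integral zero against $\chi$, so $\phi\in\cW_p(\chi_p)$.
\end{proof}

To return from principal parts to functions, we consider functors on smooth $G_p$-modules with central character $\omega$ of the form
\begin{equation}\label{functor}
\mathcal E_p(\cV)=\cV''/\Theta_p\cV'.
\end{equation}
Here $\cV'$ and $\cV''$ are eigenspaces for fixed characters of subgroups which are compact modulo the centre. The operator $\Theta_p=\zeta t_p-1$ maps $\cV'$ to $\cV''$, where $\zeta\in\C^\times$ and $t_p\in G_p$ has eigenvalues $1$ and $p$. We also allow $\cV'=0$.

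The functor $\cV\mapsto\cV/\cV(\chi_p)$ has this form. If $p$ does not split, take $\cV'=0$ and let $\cV''$ be the $\chi^{-1}$-eigenspace of $K_p^\times$. If $p$ splits, let $\cV'=\cV''$ be the $\chi^{-1}$-eigenspace of the maximal compact subgroup of $K_p^\times$, and take $t_p\in K_p^\times$ and $\zeta=\chi(t_p)$.

\begin{lemma}\label{lift}
On the parts with central character $\omega$, the map $\cA/\cC\to\cW[X]$ remains injective after applying functors \eqref{functor} at finitely many distinct primes.
\end{lemma}
\begin{proof}
A smooth eigenvector of $t_p$ has an open stabilizer normalized by $t_p$. This stabilizer contains two opposite unipotent groups, and hence $\SL_2(\Q_p)$. So $\Theta_p$ is injective on every infinite-dimensional irreducible representation. Taking the eigenspaces is exact. By Lemma \ref{exact} and the snake lemma, $\mathcal E_p$ therefore preserves the exactness of
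\[0\to\cA/\cC\to\cW[X]\to\operatorname{coker}(\pp)\to0.\]
The new last term is a direct sum of spaces $\mathcal E_p(\pi_p)\otimes\bigotimes_{p'\neq p}\pi_{p'}$, so we can repeat the argument at the next prime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We begin with (2). Since $T\subseteq G_K$, the identity \eqref{identity} implies $S_\chi(f,\tau)=0$ by translation invariance.

For the converse, first let $p\nmid N$ and let $\phi\in\cW_p$ be $\GL_2(\Z_p)$-invariant. It is determined by the values $\phi(\ba(p^i))$ with $i\geq0$, almost all of which vanish. By \eqref{iwasawa}, $J_p(y,\phi)$ depends only on $|y|$ for $|y|\leq1$. If $i$ is maximal with $\phi(\ba(p^i))\neq0$, then only $t\in\Q_p^\times\cO_p^\times$ contributes to $J_p(p^i,\phi)$, which is therefore non-zero. So the functionals $J_p(y,\cdot)$ with $|y|\leq B_p:=1$ have no common kernel on such functions.

For $p\mid N$, choose $\ell$ so that the hypotheses of Lemma \ref{local} cover level $4N$ and the support of $\pp(f)$, and put $B_p:=B(p,\ell)$. Suppose that $S_\chi(f,\tau)=0$, and apply Proposition \ref{dominant} with $r_0:=\prod B_p^{-1}$. If $K$ is ramified at a prime not dividing $N$, put $f^+:=f$. Otherwise let $f^+$ be $f$ times the characteristic function of $G_K$. In the latter case $f^+$ has level $4N$ and is still $\GL_2(\Z_p)$-invariant for $p\nmid N$. In both cases its principal parts satisfy
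\begin{equation}\label{box}
J(y,\phi^+_\nu,\chi)=0\qquad\text{whenever }|y_p|\leq B_p\text{ for all }p.
\end{equation}
Indeed, in the first case we can move $\ba(y)$ into $G_K$ by a unit at the ramified prime, without changing $J$. In the second case the integrand vanishes if $\ba(y)\notin G_K$.

Replace $f^+$ by its component with central character $\omega$. This preserves \eqref{box}. It changes $f^+$ by a sum of terms $\chi(u)uf'-f'$ with $u\in\prod_{p\mid N}\Z_p^\times$.

A tensor killed by all products of functionals from given families lies in the sum of the subspaces obtained by replacing one factor with the common kernel of its family. So \eqref{box} and Lemma \ref{local} give $\phi_\nu^+\in\sum_{p\mid N}\cW(\chi_p)$. Lemma \ref{lift} then gives $f^+\in\cC+\sum_{p\mid N}\cA(\chi_p)$. This is \eqref{identity}, and applying $S_\chi$ shows that $S_\chi(C,\tau)=0$.

We turn to (1), which needs only a comparison of dominant terms. One inclusion follows from reciprocity. For the other, suppose that $[s,K]$ fixes $f(\tau)$. Then $f(\tau,ts)=f(\tau,t)$ for all $t\in T$.

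By Lemma \ref{exact}, $f(\cdot,k_0)$ has a pole at $\infty$ for some $k_0\in U$. By \eqref{galphi}, so does $f(\cdot,k)$ whenever $k\equiv\mat1*0*k_0\pmod N$, that is, whenever $k^{-1}$ and $k_0^{-1}$ have the same first column modulo $N$. Taking the first column is a bijection $\cO_p\to\Z_p^2$. For $p\mid N$, let $\mu_p\in\cO_p$ correspond to the first column of $k_0^{-1}$. The norms of $\mu_p$, $\mu_p+N$, and $\mu_p+2N$ have second difference $2N^2$. Replacing $\mu_p$ by one of these, we may assume that its norm divides $2N^2$. Put $\mu_p:=1$ for $p\nmid N$, and write $t:=(\mu_p)_p^{-1}$ in the form \eqref{iwasawa}. Comparing first columns and determinants gives $\lambda a=1$ and $a\mid2N^2$, and shows that $f(\cdot,k)$ has a pole at $\infty$. Hence
\[\log|f(\tau,t)|=\log\Big|f\Big(\frac{\tau-b}a,k\Big)\Big|\gg v_\tau\]
for large $|D|$.

Multiply $s$ by an element of $K^\times$ so that $1$ is a shortest vector of $(ts)^{-1}\cO$. Then $ts=\mat{a'}{b'}01k'$ as in \eqref{iwasawa}, with $v_\tau/a'\geq\sqrt3/2$. Since $f(\tau,ts)\ll e^{2\pi m_0v_\tau/a'}$, the integer $a'$ is bounded. Thus
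\[f(z,t)-f(z,ts)=f\Big(\frac{z-b}a,k\Big)-f\Big(\frac{z-b'}{a'},k'\Big)\]
belongs to a finite set of functions depending only on $f$, and it vanishes at $\tau$. By its leading term, a non-zero almost holomorphic modular function has no zeros with $v$ beyond an effective bound. So for large $|D|$ the difference vanishes identically. This says that $f^{t^{-1}}=f^{s^{-1}t^{-1}}$, that is, $sf=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heegner}]
We use the embedding attached to $\tau_Q$. The function $f$ is $U_0(N)$-invariant, and $\iota(a\tau_Q)=\mat{-b}{-c}a0$, so $\widehat\cO^\times\subseteq U_0(N)$. If $p^m\,\|\,N$ with $m\geq1$, then $p\nmid b$. Hence $K_p^\times$ is conjugate to the diagonal torus by an element of $U_0(p^m)$, where we now use this notation for the local group. Under this conjugation, a uniformizer at $\fp$ corresponds to $t_p:=\diag(1,p)\in G_p$.

(1) By Theorem \ref{general}(1), it suffices to show that $sf=f$ with $s\in T$ implies $s_p\in\Q_p^\times\cO_p^\times$ for all $p$. The stabilizer of $f$ in $G_p$ is open and normalized by $s_p$. Suppose that $s_p\notin\Q_p^\times\cO_p^\times$. If $p\mid N$, the stabilizer contains two opposite unipotent groups. If $p\nmid N$, it contains two distinct conjugates of $\GL_2(\Z_p)$. In both cases it contains $\SL_2(\Q_p)$. Then each $\phi_\nu$ is left invariant under $\bn(\Q_p)$, and hence zero, so $f$ is constant. This is a contradiction.

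(2) Put $\Theta_p:=\chi(\fp)t_p-1$. It maps a function $g$ for $\Gamma_0(N/p)$ to $\chi(\fp)g(pz)-g(z)$. Both $g$ and $\Theta_pg$ are $U_0(p^m)$-invariant, so $\Theta_pg\in\cA(\chi_p)$. The stated identity therefore implies $S_\chi(f,\tau_Q)=0$.

Conversely, suppose that $S_\chi(f,\tau_Q)=0$. Here $\omega=1$, and $K$ is ramified at a prime not dividing $N$. So Theorem \ref{general}(2) gives $\phi_\nu\in\sum_{p\mid N}\cW(\chi_p)$. We claim that
\begin{equation}\label{old}
\cW_p^{U_0(p^m)}\cap\cW_p(\chi_p)=\Theta_p\cW_p^{U_0(p^{m-1})}.
\end{equation}
The inclusion $\supseteq$ follows as above. For the other we use a level-lowering argument familiar from newform theory (compare \cite{Cas}). We may assume that the torus is diagonal. Averaging over its maximal compact subgroup, we can write an element $\phi$ of the left-hand side as $\phi=\chi(\fp)t_p\phi'-\phi'$, with $\phi'$ invariant under that subgroup.

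If $\phi'$ is fixed by $\bn(p^i\Z_p)$ with $i\geq1$, then $t_p\phi'$ is fixed by $\bn(p^{i-1}\Z_p)$, and hence so is $\phi'$. If $\phi'$ is fixed by the transpose of $\bn(p^i\Z_p)$ with $i\geq m$, then so is $t_p\phi'$, and hence $\phi'$ is fixed by the transpose of $\bn(p^{i-1}\Z_p)$. By descending induction, $\phi'$ is $U_0(p^{m-1})$-invariant. This proves \eqref{old}.

Now put $\mathcal E_p(\cV):=\cV^{U_0(p^m)}/\Theta_p\cV^{U_0(p^{m-1})}$. By \eqref{old}, the maps $\mathcal E_p(\cW_p)\to\cW_p/\cW_p(\chi_p)$ are injective, and hence so is their tensor product. Thus $\pp(f)$ becomes zero after applying $\mathcal E_p$ for all $p\mid N$. Lemma \ref{lift} gives $f=C+\sum_{p\mid N}\Theta_pg_p$ with $C\in\cC$. After averaging over $\prod_{p\nmid N}\GL_2(\Z_p)$, each $g_p$ is $U_0(N/p)$-invariant. Then $C$ is $U_0(N)$-invariant, and so constant. If $\chi=1$, applying $S_\chi$ gives $C=0$.
\end{proof}

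\end{document}
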